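\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\LL{\mathscr L}
\def\G{\mathbf G}
\def\Q{\mathcal Q}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\cvp{\xrightarrow{\ (p)\ }}

\title[Exact asymptotics for average-weight percolation]{Exact asymptotics for average-weight percolation\\ on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give the edges of the complete graph on $n$ vertices independent exponential weights with mean $n$, and consider the longest path whose average weight is at most $(1+\lambda)/e$. A\"id\'ekon and Hu showed that its length passes from $\ln^3n$ to a power of $n$ at $\lambda_c=\pi^2/(2\ln^2n)$. They found its asymptotics below $\lambda_c$, and those of its logarithm above $\lambda_c$. We find the length itself, up to a factor $1+o(1)$, for every sequence $\lambda\to0$ at or above $\lambda_c$. It is $\ln^4n/(\pi^2\ln\ln n)$ at $\lambda_c$, and a constant times $n\lambda^{-3/2}e^{-\pi/\sqrt{2\lambda}}$ beyond a window of width $\ln^{-3}n$, through which we follow it. The constant comes from a travelling wave. The proof justifies the cavity method near the critical point.
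\end{abstract}

\subjclass[2020]{60C05, 60J80, 05C80, 82B44}
\keywords{Average-weight percolation, cavity method, travelling wave.}
\maketitle

\section{Introduction}

Let the edges of the complete graph $K_n$ carry independent labels distributed as
\[
X=ne\,\mathrm{Exp}(1)-1 .
\]
For a path $\gamma$, denote by $|\gamma|$ its number of edges and by $S(\gamma)$ the sum of its labels. We study
\[
\LL(n,\lambda):=\max\{|\gamma|: S(\gamma)\le\lambda|\gamma|\}.
\]
Paths are usually taken self-avoiding, whereas \cite{AH}, whose normalization we use, only asks that their edges be distinct. Our results hold with either convention.

Aldous \cite{Al98} proved that $\LL(n,\lambda)$ becomes linear in $n$ when $\lambda$ crosses $0$. Ding \cite{Ding} discovered that it is of order $\ln^3n$ at $\lambda=\alpha/\ln^2n$ for small $\alpha$, and polynomial for large $\alpha$. Ding and Goswami \cite{DG} showed that $\ln(n/\LL(n,\lambda))$ is of order $\lambda^{-1/2}$ for small fixed $\lambda>0$. The sharpest results that we know of are due to A\"id\'ekon and Hu \cite{AH}:
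\begin{align}
\frac{\LL(n,\alpha/\ln^2n)}{\ln^3n}&\cvp\frac1{\frac{\pi^2}2-\alpha} &&\text{if }\alpha<\tfrac{\pi^2}2, \label{AH1}\\
\LL(n,\lambda_n)&=n\exp\Big(-\frac{\pi+o_p(1)}{\sqrt{2\lambda_n}}\Big) &&\text{if }\lambda_n\to0,\ \liminf\lambda_n\ln^2n>\tfrac{\pi^2}2. \label{AH2}
\end{align}
They do not cover the critical value $\alpha=\pi^2/2$, and \eqref{AH2} determines only the logarithm of the length.

Our answer involves the travelling wave equation
\begin{equation}\label{wave}
\psi(z)=\frac1e\int_{z-1}^\infty\big(1-e^{-\psi(y)}\big)\,dy,\qquad z\in\mathbb R .
\end{equation}
We will see that exactly one positive solution satisfies $\psi(z)\sim ze^{-z}$ as $z\to\infty$, and that $\psi(z)=(z+\mathsf c+o(1))e^{-z}$ for a real constant $\mathsf c$. Put
\[
c_*:=\tfrac14\,e^{2\mathsf c-1/3}.
\]
For $x>0$, let $\Lambda(x)$ be the solution of $\Lambda e^\Lambda=x$.

\begin{theorem}\label{t:main}
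Let $\lambda_n\to0$ with $\liminf\lambda_n\ln^2n\ge\frac{\pi^2}2$, and let $W_n=\pi/\sqrt{2\lambda_n}$. Then
\[
\frac{\pi^2}{W_n^4}\;\Lambda\Big(\frac{W_ne^{W_n-1}}{c_*\,n}\Big)\;\LL(n,\lambda_n)\cvp1 .
\]
\end{theorem}

With \eqref{AH1}, this gives an equivalent of $\LL(n,\lambda_n)$ whenever $\lambda_n\to0$ and $\lambda_n\ln^2n$ is bounded below. Since $\Lambda(x)\sim x$ at $0$ and $\Lambda(x)\sim\ln x$ at infinity, it has the following special cases.

\begin{corollary}\label{c:main}
{\rm(i)} If $\lambda_n\to0$ and $\ln n-\ln\ln n-W_n\to+\infty$, in particular in the setting of \eqref{AH2}, then
\[
\frac{\LL(n,\lambda_n)}{n\,\lambda_n^{-3/2}\,e^{-\pi/\sqrt{2\lambda_n}}}\cvp\frac{\pi\,e^{2\mathsf c+2/3}}{8\sqrt2}.
\]
By a diagonal argument, the same holds if $n\to\infty$ first and $\lambda\to0$ afterwards.

{\rm(ii)} If $W_n=\ln n-\ln\ln n+x+o(1)$, then $\LL(n,\lambda_n)/\ln^4n\cvp1/(\pi^2\Lambda(e^{x-1}/c_*))$.

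{\rm(iii)} At the critical value, $\dfrac{\ln\ln n}{\ln^4n}\,\LL\Big(n,\dfrac{\pi^2}{2\ln^2n}\Big)\cvp\dfrac1{\pi^2}$.
\end{corollary}

So the window for paths has width $\ln^{-3}n$ and is centred at $\pi^2/(2(\ln n-\ln\ln n)^2)$. It lies to the right of the window found by Ding, Sun and Wilson \cite{DSW} for the minimum average weight of a cycle, which is $\pi^2/(2\ln^2n)+O(\ln^{-3}n)$. We have no closed form for $\mathsf c$, and we do not address the convergence of $\LL(n,\lambda)/n$ for fixed $\lambda$.

Theorem \ref{t:main} is deduced from the solution of the unconstrained problem
\[
\Gamma(n,\mu):=\max_\gamma\big(\mu|\gamma|-S(\gamma)\big).
\]

\begin{theorem}\label{t:gain}
Let $\mu_n\to0^+$, $W=\pi/\sqrt{2\mu_n}$ and $K=ne^{-W}$. If $K\ge W^{1/2}$, then
\[
\frac{\Gamma(n,\mu_n)-W}{K}\cvp c_* .
\]
\end{theorem}

\medskip
Let us describe the method. We relax the problem to families of disjoint paths and cycles, and attach to each vertex a cavity field: the change in the optimum when a path is forced to end there. Aldous \cite{Al05} derived, without proof, a fixed point equation for the law of this field when $n=\infty$. We show that the empirical law of the fields in the finite graph nearly solves his equation, even when $K$ is only a small power of $\ln n$. For this we add a few random half-edges. A local change of the graph alters the use of at most two of them, and this forces the fields to decouple. The equation is linear except near the two ends of an interval of length $W$, where it is governed by \eqref{wave}. The derivative of the optimum in the size of the graph involves only these two ends, and equals $c_*e^{-W}$ to first order. Finally, the paths of the relaxed optimum can be joined into one, and the two ends of the resulting path account for the term $W$.

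Several ideas come from earlier work. Penalized relaxations and alternating paths are central to W\"astlund's proof of replica symmetry for matchings \cite{Wa}. Decoupling by a small random perturbation goes back to pinning lemmas such as Montanari's \cite{Mo}, and differentiating in the size to the scheme of \cite{ASS}. Our first moment bounds refine the counts of light subpaths in \cite{Ding,DSW,AH}. The picture of a front with a cutoff is that of Brunet and Derrida \cite{BD}. A travelling wave also determines the survival probability of near-critical branching Brownian motion \cite{BBS}, and a cavity equation was related to branching random walks, heuristically, in \cite{SSZ}. Paths are joined by reserved edges in \cite{DG,DWXY}.

\medskip
Sections \ref{s:upper} and \ref{s:lower} prove the upper and the lower bounds in both theorems. They rest on two first moment lemmas and on Proposition \ref{p:cavity}, which solves the relaxed problem. These three results are proved in Section \ref{s:tech}.

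\section{Proofs of the upper bounds in Theorems \ref{t:main} and \ref{t:gain}}\label{s:upper}

\subsection{A relaxed problem}
Let $\mu>0$ be small and $m=1+\mu$. The equation $s=e^{ms-1}$ has a root $s=\kappa+i\omega$ with $\kappa=1+O(\mu)$ and $\omega=\sqrt{2\mu}+O(\mu^{3/2})$. It satisfies
\begin{equation}\label{eigen}
\frac1e\int_{-\infty}^{h+m}e^{sy}\,dy=e^{sh}.
\end{equation}
We take $W=\pi/\omega$, which differs from $\pi/\sqrt{2\mu}$ by $o(1)$. Given $t>0$, put
\begin{gather*}
K=te^{-W},\qquad H=W/2,\qquad H'=H-20,\qquad d(x)=1+\big||x|-H\big|,\\
D=50\ln W,\qquad \eps=(\ln W)^{-40},\qquad\zeta=20\ln\ln W,\qquad b=H+\zeta .
\end{gather*}
Limits are taken as $W\to\infty$, uniformly in $t$ such that $K\ge W^{1/3}$. The letters $c,C$ stand for positive constants, and w.h.p.\ means with probability tending to $1$. Define
\[
\nu(dy)=\eps(y)e^{-H-y}\one_{\{y\ge-b\}}\,dy,\qquad
\eps(y)=\begin{cases}\eps&\text{if }|y|\ge H-3D,\\ W^{-5}&\text{otherwise.}\end{cases}
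\]

Let $A\in\{D,\infty\}$. The multigraph $\G$ has a Poisson number of vertices, with mean $t$. Given the vertices, it has three independent kinds of \emph{links}, each carrying a real \emph{gain}.
\begin{itemize}
\item Each pair of vertices is joined by \emph{edges}, whose gains form a Poisson process of intensity $1/(et)$ on $[-A,m]$.
\item Each vertex has half-edges, called \emph{stubs}, whose gains form a Poisson process of intensity $\nu$.
\item Each vertex has one more half-edge, its \emph{free end}, of gain $-b$.
\end{itemize}
A \emph{configuration} is a set of links which meets every vertex $0$ or $2$ times. It consists of disjoint cycles and of paths ending in half-edges. Let $F$ be the largest total gain of a configuration. Edges of gain below $-2b$ never help, and the optimum is a.s.\ unique. Its links and vertices are called \emph{used}, and $U$ is the number of used stubs.

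A \emph{defect} at $v$ is an extra half-edge of gain $0$ which must be used. Let $F+f(v)$ be the optimum with a defect at $v$, and $F+f(v,v')$ the optimum with defects at $v$ and $v'$, possibly equal. A defect can be replaced by the free end, or removed together with it. Hence
\begin{equation}\label{fb}
f(v)\le b,\qquad f(v,v')-f(v)\le b .
\end{equation}
We write
\[
P(x):=t^{-1}\#\{v:f(v)>x\}.
\]

\begin{proposition}\label{p:cavity}
{\rm(i)} For all real $x$, $\E P(x)\le C\,d(x)e^{-H-x}$.

{\rm(ii)} If $K/W^{1/3}\to\infty$, then $F/K\cvp c_*$.
\end{proposition}

We also need two first moment estimates. Consider the branching random walk in which the children of a particle at $h$ form a Poisson process of intensity $1/e$ on $(-\infty,h+m+W^{-3}]$. Particles below $-H'$ are killed. A particle born at $h>H'$ is moved to $H'$, and its weight, which its descendants inherit, is multiplied by $e^{(h-H')/2}$.

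\begin{lemma}\label{l:green}
Start from one particle of weight $1$ at $h\in[-H',H']$. For $x\in[-H'+\frac12,H']$, the expected total weight of the particles of all generations in $[x-\frac12,x+\frac12]$ is at most $Cd(h)d(x)e^{h-x}$.
\end{lemma}

Take a self-avoiding path of $\G$ with edge gains $g_1,\dots,g_k$, $k\ge0$. Give it an initial end of gain $y$ and a final end of gain $y'$, each of which is a stub or has gain $-H'$. Let
\[
h_j=y+g_1+\dots+g_j,\qquad\Pi_j=\max_{i\le j}(h_i-H')^+ .
\]
We call it an \emph{open piece}, of gain $h_k+y'$, if
\begin{equation}\label{piece}
h_j-\Pi_j\ge-H'\ \text{ for all }j,\qquad\text{and}\qquad h_k-\Pi_k+y'\ge0 .
\end{equation}
A \emph{closed piece} is a cycle which satisfies the first condition, with $y=-H'$, when read from a suitable vertex.

Consider a family of disjoint paths and cycles which has maximal gain when an end without a stub costs $H'$. It consists of pieces. Indeed, if \eqref{piece} failed for a path, deleting a stretch of it and paying for the new ends would increase the gain. The same applies to a cycle, read from a vertex from which all partial sums are nonnegative.

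Let $\bar F$ be the maximal gain of such a family after the gain of each edge is raised by $W^{-3}$ and that of each stub by $1$. Clearly $F\le\bar F$ and $U\le\bar F$. Moreover, the optimum of $\G$, or of $\G$ with one stub deleted, uses at most $W^3\bar F$ vertices.

\begin{lemma}\label{l:pieces}
Fix an integer $p\ge1$. The expected sum of $(1+\text{\rm gain})^p$ is $O(K)$ over open pieces and $O(1)$ over closed pieces. Furthermore $\E\bar F^p=O(K^p)$.
\end{lemma}

\subsection{Upper bound in Theorem \ref{t:gain}}\label{ss:upgain}
The variable $\mu-X$ is the largest point of a Poisson process of intensity $1/(en)$ on $(-\infty,m]$. Take $t=n\pm n^{2/3}$. Multiplying all gains by $t/n$ gives the intensity $1/(et)$ and changes $\mu$ by $O(n^{-1/3})$. As $n\ge e^W$, this changes $W$ by $o(1)$, and $W+c_*K$ by $o(K)$. So we may regard $K_n$ as a subgraph of $\G$ (with $A=\infty$) for the upper bound. For the lower bound, we may construct our path in $\G$.

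A self-avoiding path with its two free ends is a configuration. So $\Gamma\le F+2b=F+W+2\zeta$, and Proposition \ref{p:cavity} gives the upper bound. The next lemma extends it to paths which repeat vertices.

\begin{lemma}
Fix $n\le t$ vertices of $\G$. W.h.p., every path on them with distinct edges has gain at most $F+2b+o(K)$.
\end{lemma}

\begin{proof}
Choose a set of edges maximizing its gain minus $b$ times its number of odd vertices. We must bound this maximum by $F+o(K)$. Split the set into edge-disjoint components, which are cycles and self-avoiding paths, each odd vertex being the end of exactly one path. By maximality, subpaths have gain at least $-2b$ and cycles have nonnegative gain. Path components have gain at least $2b$, and their initial and final segments have nonnegative gain.

Let $v$ lie on a component. Let $-x\le0$ and $-x'\le0$ be the smallest partial sums from $v$ in the two directions, a cycle being extended periodically. Then $x+x'\le2b$. Walk from $v$ in the first direction until the partial sum exceeds $0.9W-x$, then in the second until it exceeds $0.9W-x'$. Stop earlier if the component is exhausted.

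If both thresholds are passed, the edges visited have gain at least $1.8W-2b$. If one walk reaches an end of a path, say the second with gain $z$, then $x\le z$, so the edges visited have gain at least $0.9W$. Thus we obtain a path through $v$ of gain at least $0.7W$, or a cycle through $v$ of nonnegative gain. It is made of two walks, each staying in an interval of length $0.9W+m$.

By Lemma \ref{l:green}, the expected number of such objects at a given $v$ is at most $W^C(e^{-0.7W}+1/t)$. Distinct edges are independent. So the expected number of edge-disjoint pairs of them at a common vertex is at most $tW^Ce^{-1.4W}=o(K/W)$. Delete all the edges at vertices which lie on $j\ge2$ components. This costs $O(jW)$ for each such vertex, hence $o(K)$ in total, and leaves a configuration.
\end{proof}

\subsection{Upper bound in Theorem \ref{t:main}}\label{ss:upmain}
Let $y=\Lambda(W_ne^{W_n-1}/(c_*n))$. The assumption on $\lambda_n$ gives $y=o(W_n)$. For $0<z=o(W_n)$, define $\mu$ by $\pi/\sqrt{2\mu}=W_n-z$. Then
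\begin{equation}\label{muz}
\mu-\lambda_n\sim\frac{\pi^2z}{W_n^3},\qquad c_*\,ne^{-\pi/\sqrt{2\mu}}=\frac{W_n}y\,e^{z-1-y}.
\end{equation}
By definition, $\LL(n,\lambda_n)\le\Gamma(n,\mu)/(\mu-\lambda_n)$. If $y\le W_n^{1/3}$, take $z=1+y$, so that $\Gamma\le(1+o_p(1))W_n(1+1/y)$. If $y>W_n^{1/3}$, choose $z$ so that $K=W_n^{3/4}$. Then $z\sim y$ and $\Gamma\le(1+o_p(1))W_n$. In both cases $\LL(n,\lambda_n)\le(1+o_p(1))W_n^4/(\pi^2y)$. \qed

\section{Proofs of the lower bounds}\label{s:lower}

Call an edge \emph{light} if its gain is at least $-D$, and \emph{heavy} otherwise. We solve the relaxed problem on the light edges, that is with $A=D$, and keep the heavy edges to join its paths. All paths are now self-avoiding, and $K/W^{1/3}\to\infty$.

\subsection{Removing cycles and stubs}

\begin{lemma}\label{l:forest}
W.h.p., the light edges contain $N\le K(\ln W)^{-9}$ disjoint paths, with at most $W^4K$ vertices in total, whose gains $\Gamma_i$ (counting edges only) satisfy
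\[
\sum_i(\Gamma_i-W)\ge(c_*-o(1))K .
\]
\end{lemma}

\begin{proof}
We start from the optimal configuration. By Mecke's formula and Proposition \ref{p:cavity}(i),
\[
\E U=K\int_{-\infty}^b\eps(-x)e^{H+x}\,\E P(x)\,dx\le C\eps D^2K .
\]
A vertex whose free end is used has $f(v)=b$, and $t\,\E P(b-1)\le C\zeta e^{-\zeta}K$. So w.h.p.\ there are at most $K(\ln W)^{-9}$ paths. By Lemma \ref{l:pieces} and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\text{any }o_p(K)\text{ open pieces have total gain }o_p(K).
\end{equation}

\emph{Stubs.} Read a path from one of its ends, with the notation of \eqref{piece}. At the first $j$ with $h_j-\Pi_j<-H'$, replace what precedes the $j$th vertex by an end of gain $-H'$. The loss is at most $\Pi_j$, which is $0$ or the gain of an open piece contained in the path. If there is no such $j$, delete the path. The loss is then at most $\Pi_k$, unless the path is itself a piece. Repeat from the other end. By \eqref{CS}, we lose $o_p(K)$, and each remaining path contributes $\Gamma_i-2H'=\Gamma_i-W+40$.

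\emph{Cycles.} It remains to show that the union $\mathcal C$ of the used cycles has gain $o_p(K)$. Maximize the gain within $\mathcal C$, with ends costing $H'$. This gives pieces whose total gain is at least that of $\mathcal C$. The closed ones contribute $O_p(1)$. By \eqref{CS}, it suffices to show that the number $N_c$ of open ones is $o_p(K)$.

Let $\mathcal D$ be the set of first vertices of the open pieces of $\G$ without stubs. W.h.p.\ $|\mathcal D|\le K\ln W$. Each of our $N_c$ pieces is preceded by an edge $uv$ of $\mathcal C$, and $v\in\mathcal D$ even after this edge is deleted. By Mecke's formula for this edge,
\[
\E\big[N_c;|\mathcal D|\le K\ln W\big]\le\frac{CD}t\,\E\big[|\mathcal P|;|\mathcal D|\le K\ln W\big].
\]
Here $\mathcal P$ is the set of pairs $(u,v)$ such that $v\in\mathcal D$, $f(u,v)>-m$, and the optimum with defects at $u$ and $v$ joins them by a path.

The pairs with $f(u)>-H+\zeta$ contribute at most $CDK\ln W\cdot\E P(-H+\zeta)=o(K)$. For any other pair, add a stub of gain above $-H+\zeta+m$ at $v$ and a stub of gain above $b+m$ at $u$. By \eqref{fb}, both are used, so they are the two ends of a path of the new optimum. These pairs of gains have $\nu\otimes\nu$-measure at least $c\eps^2e^{-2\zeta-W}$. By Mecke's formula, the expected number of such $(u,v)$ is at most $C\eps^{-2}e^{2\zeta+W}\E U=tW^{o(1)}$. They contribute $W^{o(1)}=o(K)$.
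\end{proof}

\subsection{Lower bound in Theorem \ref{t:gain}}
Let $q=\lfloor e^HW^{-100}\rfloor$. A \emph{ball} is a rooted tree of light edges with $q$ vertices, each joined to the root by a path of gain at least $-H'$.

\begin{lemma}\label{l:balls}
W.h.p., there are at least $ctW^{-8}$ balls with distinct roots, each of which meets at most $q^2W^{11}$ of the others.
\end{lemma}

\begin{proof}
Consider the branching random walk whose displacements have intensity $1/e$ on $[-D,m]$, killed outside $[-H',0]$. Let $Z_h$ be its total progeny when started from $h$. Lemma \ref{l:green} gives $z(h):=\E Z_h\le CW^2e^{H+h}$. As the offspring is Poisson, $\E Z_0^2$ is the expected sum of $z(\cdot)^2$ over the positions of all particles. So $\E Z_0^2\le CW^6e^W$.

The random walk with steps $\mathrm{Exp}(1)-1$, started from $0$, leaves $[0,H'-1]$ through $(H'-1,H']$ with probability at least $c/W$. The probability that it makes a step larger than $D$ before leaving is $O(W^2e^{-D})$. The many-to-one formula then gives $\E Z_0\ge ce^H/W$. By the Paley--Zygmund inequality, $\Pr(Z_0\ge q)\ge cW^{-8}$.

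From each vertex, explore breadth first the light paths whose partial sums stay in $[-H',0]$, until $q$ vertices are found or none is left. Each step reveals $O(D)$ edges on average. So the explorations from two added vertices are disjoint, and coincide with independent copies of the branching random walk, outside an event of probability $Cq^2W^2/t\le CW^{-198}$. By Mecke's formula and Chebyshev's inequality, w.h.p.\ at least $ctW^{-8}$ explorations produce a ball. The expected number of intersecting pairs is at most $Ctq^2W^2$. Discarding the balls that meet more than $q^2W^{11}$ others removes $O_p(tW^{-9})$ of them.
\end{proof}

Condition on the light edges and the stubs, and take the paths of Lemma \ref{l:forest}. If necessary, add single vertices as paths of gain $0$ until $N\ge\lfloor K/W^2\rfloor$. This costs at most $K/W$. Split the heavy edges uniformly at random into three independent classes. Between two disjoint sets with $|B||B'|\ge ct$, the best unexamined edge of a class has gain $-D$ minus an exponential variable of bounded mean.

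At the first vertex of each path, grow a binary tree of class $1$ edges having between $W^{112}$ and $2W^{112}$ leaves. Each new child is the unoccupied vertex joined to its parent by the best such edge. Do the same at the last vertex with class $2$. Divide the leaves of each tree into $k=\lfloor W^{104}\rfloor$ groups of at least $W^8$ leaves.

Now attach the groups one at a time, each by its best edge of the same class, to the root of a ball that avoids the paths, the trees and the balls already chosen. Each of these vertices or balls excludes at most $q^2W^{11}+1$ balls. So at most $CW^{113}K\cdot q^2W^{11}=O(tW^{-76})$ balls are ever excluded, and $ctW^{-8}$ remain available.

The $2N$ ends are now connected to disjoint sets of $kq$ vertices. The worst heavy edge grown from a given end has expected cost $O(\ln W)$. Hence every vertex of its set is reached at cost at most $H'+\Delta$, where $\E\Delta=O(\ln^2W)$.

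Draw an arc $i\to j$ if a class $3$ edge of gain at least $-D-1$ joins the set of the last vertex of path $i$ to the set of the first vertex of path $j$. The arcs are independent and have the same probability, which is at least
\[
1-\exp(-c(kq)^2/t)\ge1-\exp(-cW^5/N).
\]
Let $l=\lceil N/W\rceil$. With probability at least $1-4^Ne^{-cW^3N}$, there is an arc from any $l$ indices to any $l$ other indices. A digraph on $N$ vertices with this property has a directed path with at least $N-2l+2$ vertices \cite{BKS}. Choose a longest directed path uniformly. By symmetry, on this event, each index is missed with probability at most $2/W$.

Following the directed path, we obtain a self-avoiding path of $\G$. Each junction costs $W$ plus a term of mean $O(\ln^2W)$. Also $\sum_i(\Gamma_i-W)^+\le\bar F$. The gain of this path is therefore at least
\[
W+\sum_i(\Gamma_i-W)-O_p(\bar F/W)-O_p(N\ln^2W)\ge W+(c_*-o_p(1))K .
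\]
In view of Section \ref{ss:upgain}, Theorem \ref{t:gain} is proved. \qed

\subsection{Lower bound in Theorem \ref{t:main}}
We keep the notation of Section \ref{ss:upmain}, and note that $W\sim W_n$. Suppose that $K\ge W^{3/5}$, and let $\gamma$ attain $\Gamma(n,\mu)$. We have $\Gamma(n,\mu')\ge\Gamma(n,\mu)+(\mu'-\mu)|\gamma|$ for all $\mu'$. Apply Theorem \ref{t:gain} at $z$ and at $z\pm\eta$, then let $\eta\to0$. This gives
\begin{equation}\label{length}
|\gamma|=(1+o_p(1))\,c_*KW^3/\pi^2 .
\end{equation}
Fix a small $\delta>0$.

If $y\le W_n^{1/3}$, take $z=1+y-\delta$, so that $c_*K=e^{-\delta}W_n/y$. By \eqref{muz} and \eqref{length},
\[
\lambda_n|\gamma|-S(\gamma)=W+(1-z)c_*K+o_p(W+K)=(1-e^{-\delta})W+\delta c_*K+o_p(W+K).
\]
This is positive w.h.p., and then $\LL(n,\lambda_n)\ge|\gamma|=(e^{-\delta}+o_p(1))W_n^4/(\pi^2y)$.

If $y>W_n^{1/3}$, take $K=W_n^{3/4}$, so that $z\sim y$ and $\Gamma=(1+o_p(1))W$. Let $\ell=\lfloor(1-\delta)W^4/(\pi^2y)\rfloor$. Then $W^3\ll\ell\ll|\gamma|$. Choose $\ell'$ with $W^3\ll\ell'\ll\ell$, and let $\eta=\delta/4$.

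We claim that w.h.p.\ no path of length $\ell'$ keeps its partial gains in an interval of length $(1-\eta)W$. Let $m''$ and $s''=\kappa''+i\omega''$ correspond to $\pi/\omega''=(1-\eta/2)W$, so that $m''-m\ge cW^{-2}$. Let $S''(h)=e^{\kappa''h}\cos(\omega''h)$ and $J=\{h:|h|\le(1-\eta)H+1\}$. By \eqref{eigen}, for $h\in J$,
\[
\frac1e\int_{J\cap(-\infty,h+m]}S''\le S''(h)-\frac1e\int_{h+m}^{h+m''}S''\le(1-cW^{-2})S''(h).
\]
The expected number of these paths is thus at most $nWe^{2W}e^{-c\ell'/W^2}$. This tends to $0$, since $n=Ke^W$.

By optimality, the partial gains of $\gamma$ lie in $[0,\Gamma]$. By the claim, one of the first $\ell'$ is at most $2\eta W$, and one with index in $[\ell-\ell',\ell]$ is at least $(1-\eta)W$. The subpath $\gamma'$ between them has length $(1-o(1))\ell$, and
\[
\lambda_n|\gamma'|-S(\gamma')\ge(1-3\eta)W-(\mu-\lambda_n)\ell=(\eta+o(1))W>0 .
\]
Letting $\delta\to0$ completes the proof in both cases. \qed

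\section{Proofs of Lemmas \ref{l:green} and \ref{l:pieces}, and of Proposition \ref{p:cavity}}\label{s:tech}

\subsection{First moments: proofs of Lemmas \ref{l:green} and \ref{l:pieces}}

\begin{proof}[Proof of Lemma \ref{l:green}]
Let $s'=\kappa'+i\omega'$ be the root associated with $m'=m+W^{-3}$. Then $\pi/\omega'=W-\pi^{-2}+o(1)$. The mean operator of the process is
\[
\mathcal MV(h)=\frac1e\int_{-H'}^{h+m'}V(y\wedge H')\,e^{(y-H')^+/2}\,dy .
\]
Let $S_\pm(h)=e^{\kappa'h}\cos(\omega'(h\mp1))$. On $[-H'-m',H'+m']$, these functions are of order $e^hd(h)/W$. By \eqref{eigen},
\[
\frac1e\int_{-H'}^{h+m'}S_\pm=S_\pm(h)-S_\pm(-H'-m')\le S_\pm(h).
\]
Moreover $(\ln S_\pm)'\ge\frac12$ on $[H',H'+m']$. Therefore $V=\min(S_+/S_+(x),\,S_-/S_-(x))$ satisfies
\[
\mathcal MV(h)\le\frac1e\int_{-H'}^{h+m'}V\le V(h).
\]
The two functions in the minimum cross at $x$, and $(\ln(S_+/S_-))'\ge c/d(x)^2$ near $x$. If $|h-x|\le\frac12$, the integral covers $[x-\frac12,x+\frac12]$. So $V-\mathcal MV\ge c\,d(x)^{-2}\one_{[x-1/2,x+1/2]}$. Iterating, the quantity to be bounded is at most $Cd(x)^2V(h)\le Cd(x)d(h)e^{h-x}$.
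\end{proof}

\begin{proof}[Proof of Lemma \ref{l:pieces}]
The sequence $h_j-\Pi_j$ moves like the particles of Lemma \ref{l:green}, with weight $e^{\Pi_j/2}$. The gain of an open piece is $\Pi_k+(h_k-\Pi_k+y')$. Let $\nu_0=\nu+\delta_{-H'}$. By Mecke's formula, the expected sum over open pieces is at most $Ct$ times
\[
\int_{y\ge-H'}d(y\wedge H')\,e^{y\wedge H'+(y-H')^+/2}\,\nu_0(dy)\ \cdot\int\sum_{x\ge-y'-1}d(x)e^{-x}(1+|x+y'|)^p\,\nu_0(dy'),
\]
where $x$ runs over the centres of unit intervals covering $[-H',H']$. Since $\int_{-H}^H\eps(y)d(y)\,dy\to0$, each integral is $O(e^{-H})$. This gives $O(te^{-W})=O(K)$.

A cycle has as many vertices as edges, so for closed pieces there is no factor $t$. The bound is then $C\sum_xd(x)e^{-H'-x}(1+x+H')^p=O(1)$.

The same computation applies to the raised gains. Finally, $\bar F$ is the total gain of a family of vertex-disjoint pieces. Expand its $p$th power and note that Mecke's formula factorizes over vertex-disjoint pieces. This gives $\E\bar F^p=O(K^p)$.
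\end{proof}

\subsection{The cavity equation}

\begin{lemma}\label{l:alt}
Suppose there is at most one defect. Adding a defect changes the set of used stubs by at most one element.
\end{lemma}

\begin{proof}
Consider the symmetric difference of the two optima, including the new defect. It has $0$, $2$ or $4$ links at each vertex. If it has two, pair them. If it has four, pair each link of the first optimum with one of the second. Switching a pair keeps the degree in $\{0,2\}$, in either optimum.

The pairing splits the symmetric difference into trails. A trail which avoids the new defect can be switched in both optima, with opposite changes of gain. This contradicts uniqueness. So there is a single trail. One of its ends is the defect, and only the other can be a stub.
\end{proof}

An added stub $(v,y)$ is used if and only if $f(v)>-y$, and it then acts as a defect. Lemma \ref{l:alt} and Mecke's formula give, for every $y$,
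\begin{equation}\label{flip}
\E\sum_{v,v'}\int\nu(dy')\,\one\big\{\text{adding }(v,y)\text{ changes whether an added }(v',y')\text{ is used}\big\}\le t\,\E P(-y).
\end{equation}
For a Poisson process $\eta$ of finite intensity $d\sigma$ and a bounded function $h$, one has \cite{Last}
\[
\E\Big(\sum_{\sigma\in\eta}h(\eta-\delta_\sigma,\sigma)-\int h(\eta,\sigma)\,d\sigma\Big)^2=\E\int h^2\,d\sigma+\E\iint\nabla_{\sigma'}h(\eta,\sigma)\,\nabla_\sigma h(\eta,\sigma')\,d\sigma\,d\sigma',
\]
where $\nabla_\sigma$ is the increment caused by adding $\sigma$. We apply this to the stubs. Let $U(B)$ be the number of used stubs with gain in $B$, and $\hat U(B)=t\int_BP(-y)\,\nu(dy)$. With \eqref{flip}, we obtain
\begin{equation}\label{var}
\E\big(U(B)-\hat U(B)\big)^2\le2\,\E U\le CK .
\end{equation}

Define
\[
G(x)=\frac1e\int_{x-m}^\infty P,\qquad\bar\nu(x)=\nu((x,\infty))\one_{\{x<b\}},\qquad\Theta=G+\bar\nu,\qquad\Q=\frac{1+\hat U(\mathbb R)/K}\eps .
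\]
We have $P\le eG$ and $\hat U(\mathbb R)/K=\int\eps(-x)e^{H+x}P(x)\,dx$. It follows that
\begin{equation}\label{apriori}
e^{H+x}\big(P(x)+\Theta(x)\big)\le\begin{cases}C\Q&\text{if }|x|\ge H-2D-1,\\ CW^5\Q&\text{for all }x.\end{cases}
\end{equation}
By \eqref{var} and $\E U^4\le CK^4$, for every event $B$,
\begin{equation}\label{UI}
\E[\Q^2;B]\le W^{o(1)}\big(\Pr(B)^{1/2}+1/K\big).
\end{equation}

Let $\G^o$ be $\G$ with an extra vertex $o$ having independent links. The \emph{value} $\xi_i$ of a link $i$ of $o$ is $g_i+f(v_i)$ if it is an edge of gain $g_i$ to $v_i$, and its gain otherwise. We number the links so that $\xi_1\ge\xi_2\ge\cdots$, missing values being $-\infty$. For $i\neq j$, let $\Xi_{ij}=g_i+g_j+f(v_i,v_j)$ if both links are edges, and $\Xi_{ij}=\xi_i+\xi_j$ otherwise. Put $M=\max_{i\ne j}\Xi_{ij}$. Then the optimum of $\G^o$ and the field of $o$ in $\G^o$ are exactly
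\[
F+M^+\qquad\text{and}\qquad f_o=\xi_1-M^+ .
\]
By Mecke's formula,
\begin{equation}\label{used}
\Pr(M>0)\le W^3\,\E\bar F/t\le CW^3e^{-W}.
\end{equation}
Given $\G$, the values of the edges and stubs of $o$ form a Poisson process. For $x<b$, its mean number of points above $x$ is $\Theta(x)-G(x+A+m)$. The next lemma shows that the fields decouple where it matters.

\begin{lemma}\label{l:fact}
Let $\mathcal E=\max_{i\ne j}|\Xi_{ij}^+-(\xi_i+\xi_j)^+|$. Then $\E[\mathcal E;\xi_1>H-D]\le W^{-1/4}e^{-W}$.
\end{lemma}

\begin{proof}
Only pairs of edges contribute, each by at most $CW$. A pair which avoids link $1$ contributes only if $M>0$ or $\xi_1>0$ still holds after link $1$ is deleted. By \eqref{apriori} and \eqref{used}, these pairs contribute at most
\[
CW\,\E\big[\Theta(H-D)\big(\Pr(M>0\mid\G)+\Theta(0)\big)\big]\le W^Ce^{-W-H}.
\]

For the other pairs, let $f(v)>H-D-m$ and $\Delta=f(v,v')-f(v)-f(v')$. Put
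\[
J_{vv'}=\begin{cases}(-f(v')-\Delta,\,-f(v'))&\text{if }\Delta\ge0,\\ (-f(v'),\,-f(v')+1\wedge|\Delta|)&\text{if }\Delta<0.\end{cases}
\]
This interval lies in $[-b,\infty)$ by \eqref{fb}. Suppose that $y+f(v)\in(1,2)$. In the presence of $(v,y)$, a stub $(v',y')$ is used if and only if $y'+f(v')>\min(y+f(v),-\Delta)$. So the event in \eqref{flip} holds for $y'\in J_{vv'}$. Integrate \eqref{flip} against $e^{-y}dy$ over $[-b,-H+D+4]$, and use \eqref{apriori}:
\begin{equation}\label{two}
\E\sum_{v:f(v)>H-D-m}\ \sum_{v'}e^{f(v)}\nu(J_{vv'})\le te^{-H}W^{o(1)}.
\end{equation}
Next, $\iint_{g,g'\le m}(g+g'+x)^+dg\,dg'=(2m+x)_+^3/6$. Hence
\begin{multline*}
\iint_{g,g'\le m}\big|(g+g'+f(v,v'))^+-(g+g'+f(v)+f(v'))^+\big|\,dg\,dg'\\
\le\int_{J_{vv'}}(4+f(v)-y')_+^3\,dy'\le C\eps^{-1}e^{H+f(v)}\nu(J_{vv'}).
\end{multline*}
The last step holds because $\eps(y')=\eps$ unless $f(v)-y'\ge D$. Sum over $v,v'$ and divide by $(et)^2$. By \eqref{two}, the expected contribution is at most $W^{o(1)}/t=W^{o(1)}e^{-W}/K$.
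\end{proof}

If $\mathcal E$ were zero, we would have $f_o=\min(\xi_1,-\xi_2)$, which is the recursion of \cite{Al05}. This leads us to define
\[
\hat P(x)=\begin{cases}1&\text{if }x<-b,\\ 1-e^{-\Theta(x)}&\text{if }-b\le x\le H-D,\\ \Theta(x)e^{-\Theta(-x)}&\text{if }H-D<x<b,\\ 0&\text{if }x\ge b.\end{cases}
\]
Let $P^o(x)=\Pr(f_o>x\mid\G)$. All these functions vanish for $x>H+D$. For $x<-H-D$, they are at most $C(1+N_0/t)(W+|x|)$, where $N_0$ is the number of vertices. That half-line therefore contributes $O(W^{-40})(1+N_0/t)$ to the weighted integrals below, and we ignore it. On the remaining range, $e^{\kappa x}=e^x(1+O(1/W))$. Put
\[
I_-=[-H-D,-H+D],\quad I_+=[H-D,H+D],\quad I=I_-\cup I_+,\quad I_0=(-H+D,H-D),
\]
and $\|\phi\|=\int e^{H+x}d(x)|\phi(x)|\,dx$. Note that $\|\bar\nu\|\le C\eps D^2$.

We record an exact identity. Let $R=G-P$. Since $G'=-\frac1eP(\cdot-m)$ and $e^{sm-1}=s$, differentiation shows that
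\begin{equation}\label{volt}
e^{sx}G(x)-s\int_{x-m}^xe^{sy}G(y)\,dy=s\int_{-\infty}^{x-m}e^{sy}R(y)\,dy=-s\int_{x-m}^\infty e^{sy}R(y)\,dy .
\end{equation}
In particular $\int e^{sy}R(y)\,dy=0$. Multiply \eqref{volt} by $e^{-sx}$ and take imaginary parts. As $G$ is nonincreasing, the left side has modulus at least $c\omega G(x)$. So
\begin{equation}\label{volt2}
G(x)\le C\int_B(1+|x-y|)e^{\kappa(y-x)}|R(y)|\,dy\quad\text{for }B=(-\infty,x]\text{ and for }B=[x-m,\infty).
\end{equation}
The same bounds hold for $\E G$ and $\E R$. We will use the two test functions
\[
T(x)=e^{(\kappa-1)x}\cos\omega(x+H)\qquad\text{and}\qquad T(x)=e^{(\kappa-1)x}\,\omega^{-1}\sin\omega(x+H).
\]
Both satisfy $|T|\le Cd$, and for both
\[
Z_T:=\int Te^{H+x}(G-\hat P)\,dx=\int Te^{H+x}(P-\hat P)\,dx .
\]

\begin{lemma}\label{l:eq}
{\rm(a)} $\E\|P^o-\hat P\|\le W^{-1/5}$ and $\E\|(\Theta-\hat P)\one_{I_0}\|\le W^{-1}$.

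{\rm(b)} $\E\|(P-\hat P)\one_I\|\le W^{-1/13}$ and $\E|Z_T|\le W^{-1/13}$.
\end{lemma}

\begin{proof}
(a) We have $f_o=\xi_1$ unless $M>0$. By \eqref{used}, replacing $f_o$ by $\xi_1$ for $x\le H-D$ causes a mean error $CW^4e^{-D}$ in norm. For $x>H-D$ we replace $f_o$ by $\min(\xi_1,-\xi_2)$. Both are at most $\xi_1\wedge b$, and they differ by at most $\mathcal E$. By Lemma \ref{l:fact}, the mean error is at most $CDe^\zeta W^{-1/4}$. The resulting probabilities are given by $\hat P$, with $\Theta-G(\cdot+A+m)$ in place of $\Theta$. By \eqref{apriori} and $A\ge D$, this last difference costs at most $CW^7e^{-D}\Q^2$. On $I_0$ we have $|\Theta-\hat P|\le\Theta^2$, which has norm at most $CW^{11}e^{-D}\Q^2$.

(b) Let $\delta=W^{-1/12}$. We first replace $P$ by a function of the used stubs. On the set $I'=[-H-2D,-H+2D]\cup[H-2D,b)$, let
\[
\tilde P(x)=\frac{U([-x,-x+\delta])}{t\,\nu([-x,-x+\delta])},
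\]
and let $\tilde P=0$ elsewhere. The denominator is of order $\eps\delta Ke^{H+x}$. With $\hat U$ in place of $U$, the ratio lies between $P(x)$ and $P(x-\delta)$. By \eqref{var} and \eqref{apriori}, the variable $\int_{I'}e^{H+x}|P-\tilde P|\,dx$ has $L^2$ norm at most
\[
W^{o(1)}\big(\delta+\delta^{-1}K^{-1/2}\big)=\delta W^{o(1)}.
\]
Define $\tilde\Theta$ and $\check P$ from $\tilde P$ as $\Theta$ and $\hat P$ were defined from $P$. For $x\in I$, the values of $P$ outside $I'$ contribute at most $CW^6e^{-D}\Q$ to $e^{H+x}G(x)$. Using the Cauchy--Schwarz inequality for the product in $\hat P$, we get
\begin{equation}\label{tilde}
\E\big\|\big(|P-\tilde P|+|\Theta-\tilde\Theta|+|\hat P-\check P|\big)\one_I\big\|\le\delta W^{o(1)}.
\end{equation}

Adding $o$ leaves the used stubs unchanged unless $M>0$. By Lemma \ref{l:alt}, it changes at most two of them in any case. So for $x\in I$, it changes $e^{H+x}$ times any of $\tilde P(x)$, $\tilde\Theta(x)$, $\check P(x)$ by at most $W^{o(1)}(1+U/K)/(\delta K)$.

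Let $\chi_x\in[-1,1]$ be a function of the used stubs which changes by at most
\[
W^{o(1)}(1+U/K)/(\delta^2K)\le W^{-1/6+o(1)}(1+U/K)
\]
when $o$ is added. Mecke's formula gives $\E[\chi_xP(x)]=\E[\chi_x(\G^o);f_o>x]$. Hence $|\E[\chi_x(P-P^o)(x)]|$ is at most $2\Pr(M>0)$ for all $x$, and at most $W^{-1/6+o(1)}\E[(1+U/K)\Theta(x)]$ for $x\in I_+$. Together with (a), \eqref{apriori} and \eqref{used}, this yields
\begin{equation}\label{test}
\int e^{H+x}d(x)\,\big|\E[\chi_x(P-\hat P)(x)]\big|\,dx\le W^{-1/6+o(1)}.
\end{equation}

Let $\mathrm{cl}(u)=(-1)\vee(u/\delta)\wedge1$, so that $|u|\le u\,\mathrm{cl}(u)+\delta$. Take $\chi_x=\mathrm{cl}(e^{H+x}(\tilde P-\check P)(x))$ on $I$, and $\chi_x=0$ elsewhere. Then \eqref{tilde} and \eqref{test} give the first bound. For the second, let
\[
\tilde Z_T=\int_ITe^{H+x}(\tilde\Theta-\check P)\,dx-\int Te^{H+x}\bar\nu\,dx .
\]
By (a) and \eqref{tilde}, $\E|Z_T-\tilde Z_T|\le\delta W^{o(1)}$. Now apply \eqref{test} with $\chi_x=\mathrm{cl}(\tilde Z_T)$ for all $x$.
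\end{proof}

\subsection{The travelling wave}
Let $\mathcal G$ be the event that $N_0\le2t$, that $\Q\le W^{1/100}$, and that
\[
\|(P-\hat P)\one_I\|,\qquad\|(\Theta-\hat P)\one_{I_0}\|,\qquad|Z_T|\quad\text{(for both $T$)}
\]
are all at most $W^{-1/20}$. By Markov's inequality, $\Pr(\mathcal G^c)\le W^{-c}$. Write $\varpi(x)=1-(1+x)e^{-x}$.

\begin{lemma}\label{l:det}
Uniformly on $\mathcal G$, we have $\|\Theta-\hat P\|=O(1)$ and
\[
e^W\int_{H-D}^b\Theta(x)\,\varpi(\Theta(-x))\,dx\longrightarrow2c_* .
\]
\end{lemma}

We first solve the limiting linear equation. For a function $g$, we now write $\tilde g(z)=e^zg(z)$. Let $\mathcal K(z+1)$ be the renewal function of the uniform law on $[0,1]$, counting the renewal at $0$, and let $\ell(z)=2z-\frac43$. Then $\mathcal K=0$ on $(-\infty,1)$ and $\mathcal K'=\mathcal K-\mathcal K(\cdot-1)+\delta_1$. By the renewal theorem, $\mathcal K-\ell\to0$ at $+\infty$. Suppose that
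\begin{equation}\label{lin}
g'=-\tfrac1e(g-r)(\cdot-1),\qquad\tilde g\text{ has polynomial growth},\qquad\int(1+|z|)|\tilde r(z)|\,dz<\infty .
\end{equation}
Then $\tilde g-\mathcal K*\tilde r$ is a tempered solution of $h'=h-h(\cdot-1)$. The symbol $i\xi-1+e^{-i\xi}$ has no real zero except $0$, so this solution is a polynomial. It follows that
\begin{equation}\label{rep}
\tilde g=\mathcal K*\tilde r\quad\text{if }\tilde g(-\infty)=0,\qquad\qquad\tilde g=(\mathcal K-\ell)*\tilde r\quad\text{if }\tilde g(+\infty)=0 .
\end{equation}

In particular, a positive solution of \eqref{wave} with $\psi\sim ze^{-z}$ satisfies $\tilde\psi(z)=z+\mathrm{const}+o(1)$. For two such solutions, $h=|\tilde\psi_1-\tilde\psi_2|$ is bounded and continuous, and $h(z)\le\E h(z+\mathrm{Exp}(1)-1)$. This random walk is recurrent, so $h$ is constant, and $h(-\infty)=0$. This proves the uniqueness stated in the introduction. Existence is obtained in the next proof.

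\begin{proof}[Proof of Lemma \ref{l:det}]
Take any sequence of realizations in $\mathcal G$ with $W\to\infty$. It suffices to prove both claims along a subsequence.

\emph{Step 1: centring.} Since $\hat P=1$ below $-b$, we have $G(-b)\ge1/e-o(1)>1/3$. Define $a\le b$ by $G(-a)=1/3$. By \eqref{apriori}, $a\ge H-D/100$. For $z-a\in I_-$ and for $z+a\in I_+$ respectively, put
\begin{align*}
\beta(z)&=\Theta(z-a),&r_1(z)&=(\Theta-\hat P)(z-a),\\
\tau(z)&=e^{2a}\Theta(z+a),&r_2(z)&=e^{2a}(\Theta-\hat P)(z+a).
\end{align*}
Thus $r_1=\beta-1+e^{-\beta}$ for $z\ge a-b$, and $r_1=\beta-1$ otherwise. Likewise $r_2(z)=\tau(z)(1-e^{-\beta(-z)})$ for $z<b-a$, and $r_2=\tau$ otherwise.

This change of variables multiplies norms by $e^{a-H}\le e^\zeta$. So the recentred versions of $P-\hat P$ and of $\bar\nu$ are $o(D^{-5})$ in $L^1(e^zdz)$, on either side. Now use the bounds on $Z_T$. Combine the two test functions into $e^{(\kappa-1)x}\omega^{-1}\sin\omega(x+a)$, and expand the sine and the cosine near their multiples of $\pi$. The expansion errors are $O(D^3/W)$, against functions whose integrals are at most $W^{1/50}$ by \eqref{apriori}. We obtain
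\begin{equation}\label{match}
\int\tilde r_1=\int\tilde r_2+o(1),\qquad\int z\,\tilde r_1(z)\,dz=\int(z+2a-W)\,\tilde r_2(z)\,dz+o(1).
\end{equation}

\emph{Step 2: the left end.} Since $G(-a)=1/3$ and $P$ is nonincreasing, $P(z-a)\le1/z$ for $z>0$. As $P-\hat P$ is small, for each $\eta>0$ there is $z_\eta$ such that eventually $\beta\le\eta$ for $z\ge z_\eta$. There $|r_1|\le\eta\beta$, while $|r_1(z)|\le C(1+|z|)$ everywhere. By \eqref{volt2}, for $z\ge0$,
\[
\beta(z)\le C\int_{-\infty}^z(1+z-y)e^{y-z}|r_1(y)|\,dy+e^{-z}.
\]
So $B=\sup_{z\ge z_\eta}e^{0.9z}\beta(z)$ satisfies $B\le C_\eta+C\eta B$. Taking $\eta$ small, we get
\begin{equation}\label{decay}
\beta(z)\le Ce^{-0.9z},\qquad|r_1(z)|\le Ce^{-1.8z}\qquad(z\ge0).
\end{equation}
Also $P(-a-1)\ge1-e^{-1/3}-o(1)$, whence $\beta(-z)\ge\frac13+c(z-1)^+$ for $z\ge0$.

Along a subsequence, $a-b\to\sigma\in[-\infty,0]$, and $\beta$ converges locally uniformly to a function $\psi$ with $\psi(0)=1/3$. It solves the equation in \eqref{lin}, with $r=\psi-1+e^{-\psi}$ on $(\sigma,\infty)$ and $r=\psi-1$ on $(-\infty,\sigma)$. The other conditions of \eqref{lin} follow from the bounds above. For $j=0,1$ we have $\int z^j\tilde r_1\to\alpha_j:=\int z^j\tilde r$. By \eqref{rep},
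\begin{equation}\label{asym}
\tilde\psi(z)=2\alpha_0z-2\alpha_1-\tfrac43\alpha_0+o(1),\qquad z\to\infty .
\end{equation}

\emph{Step 3: the right end.} Let $\gamma=\int\tilde r_2\ge0$. By \eqref{match}, $\gamma\to\alpha_0$. For $z\ge0$, we have $r_2\ge c\tau$ and $e^{2a}\hat P(z+a)\le e^{-cz}\tau(z)$. By the definition of $G$,
\[
\int_m^\infty z^2\tilde\tau(z)\,dz\le C\int_0^\infty(1+y^2)e^{y+2a}P(y+a)\,dy+o(1)\le C\gamma+o(1).
\]
The second case of \eqref{volt2} then gives $\tilde\tau(z)\le C(1+|z|)(\gamma+o(1))$ for $-D/2\le z\le0$. For $z\le0$ we also have $r_2(z)\le\tau(z)\beta(-z)$. By \eqref{apriori}, the range $z<-D/2$ is negligible. With \eqref{decay}, we conclude that
\begin{equation}\label{tight}
\int z^2\,\tilde r_2(z)\,dz\le C\gamma+o(1).
\end{equation}

\emph{Step 4: $\alpha_0>0$.} For $z\ge1$, we have $\psi(z)\ge\frac1{2e}(1-e^{-\psi(z-1/2)})\ge c\psi(z-\frac12)$. In particular $\psi>0$. Suppose that $\alpha_0=0$. Then $\sigma>-\infty$, since otherwise $r>0$. So $2a-W\ge0$ eventually, and \eqref{match} and \eqref{tight} give $\alpha_1\ge0$. By \eqref{asym}, $\tilde\psi\to0$ at $+\infty$.

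The function $V(z)=\int_0^1y\,\tilde\psi(z-1+y)\,dy$ is then positive, and $V,V'\to0$. For large $z$,
\[
0\le V''(z)=\tilde r(z-1)\le Ce^{-0.9z}V(z).
\]
So $V$ is eventually decreasing, and $V(z)=\int_z^\infty(y-z)V''(y)\,dy\le Ce^{-0.9z}V(z)$. This is absurd.

Hence $\alpha_0>0$, and \eqref{match} and \eqref{tight} show that $2a-W$ is bounded. Together with \eqref{decay} and \eqref{tight}, this gives $\|\Theta-\hat P\|=O(1)$. It also gives $\sigma=-\infty$, so $\psi$ solves \eqref{wave}. By \eqref{asym}, its translate by $\ln(2\alpha_0)$ is the wave of the introduction, and
\begin{equation}\label{cst}
\mathsf c=\ln(2\alpha_0)-\frac{\alpha_1}{\alpha_0}-\frac23 .
\end{equation}

\emph{Step 5: the constant.} By Step 3, along a further subsequence, $\tau$ converges locally uniformly to a function $\phi$ with $\tilde\phi(+\infty)=0$. It satisfies \eqref{lin} with $\rho(z)=\phi(z)(1-e^{-\psi(-z)})$ in place of $r$. Let $\gamma_j=\int z^j\tilde\rho$. By \eqref{match} and \eqref{tight},
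\[
\gamma_0=\alpha_0,\qquad2a-W\to(\alpha_1-\gamma_1)/\alpha_0 .
\]
Let $(g,r_g)$ satisfy \eqref{lin} with $\tilde g(-\infty)=0$. The two formulas in \eqref{rep} give
\[
\int\big(\phi(z)r_g(-z)-g(-z)\rho(z)\big)\,dz=\iint\big(2y+2y'+\tfrac43\big)\,\tilde r_g(y)\,\tilde\rho(y')\,dy\,dy' .
\]
Take $(g,r_g)=(\psi,r)$, and let $J=\int\phi(z)\varpi(\psi(-z))\,dz$. The identity reads
\[
-J=\alpha_0\big(2\alpha_1+2\gamma_1+\tfrac43\alpha_0\big).
\]
Now take $(g,r_g)=(\psi',r')$. The left side vanishes, because $r'=\psi'(1-e^{-\psi})$. The first two moments of $e^zr'$ are $-\alpha_0$ and $-\alpha_0-\alpha_1$. So
\[
2\alpha_1+2\gamma_1+\tfrac43\alpha_0=-2\alpha_0 .
\]
Therefore $J=2\alpha_0^2$ and $2a-W\to2\alpha_1/\alpha_0+\frac53$. The quantity in the lemma equals $e^{W-2a}\int_{z<b-a}\tau(z)\varpi(\beta(-z))\,dz$. By $\varpi(x)\le x^2\wedge1$, \eqref{decay} and Step 3, it converges to $2\alpha_0^2e^{-2\alpha_1/\alpha_0-5/3}$. By \eqref{cst}, this is $2c_*$.
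\end{proof}

\subsection{Proof of Proposition \ref{p:cavity}}

\emph{(i)} On $\mathcal G^c$, we have $\|(\Theta-\hat P)\one_I\|\le CD^2\Q$. So \eqref{UI} and Lemmas \ref{l:eq} and \ref{l:det} give $\E\|\Theta-\hat P\|\le C$. Since $\E P=\E P^o$, it follows that $\|\E R\|\le C$. Apply \eqref{volt2} to $\E G$, in its first form for $x\le0$ and in its second form for $x>0$. In both cases $1+|x-y|\le Cd(x)d(y)$. We obtain
\begin{equation}\label{EG}
\E P(x)\le e\,\E G(x)\le Cd(x)e^{-H-x}.
\end{equation}

\emph{(ii)} We first show that the half-edges of $o$ are negligible. Let
\[
\mathcal T=\sum_{i\text{ not an edge}}\ \sum_{j\ne i}(\xi_i+\xi_j)^+ .
\]
For a half-edge of gain $y\le H+3D$, the sum over edges $j$ has mean at most $\int_{-y}^\infty\E G\le Cd(y)e^{y-H}$, by \eqref{EG}. Integrating against $\nu+\delta_{-b}$ gives $Ce^{-W}(\eps D^2+\zeta e^{-\zeta})$. For larger $y$, the mean is at most $Cy^2$. These stubs, and the pairs of half-edges, contribute $O(\eps e^{-W})$ by direct integration. Hence $\E\mathcal T=o(e^{-W})$.

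Fix $\theta>0$ and $\delta\in(0,1)$. Call $t_0$ and $K_0$ the given values of $t$ and $K$, and let $t$ vary in $[\delta t_0,t_0]$, with $\mu$ and $\nu$ fixed. Our assumption $K\ge W^{1/3}$ holds throughout. Put
\[
u(t)=\E e^{-\theta F/K_0},\qquad\varphi(x)=\frac{K_0}\theta\big(1-e^{-\theta x/K_0}\big).
\]
Let $M_i$ be the maximum of $\Xi$ over the pairs which avoid link $i$. Increasing $t$ adds vertices and thins the edges. By the Margulis--Russo formula for Poisson processes,
\[
u'(t)=\E\big[e^{-\theta F(\G^o)/K_0}-e^{-\theta F/K_0}\big]-\frac1t\,\E\sum_{\text{edges }\mathsf e}\big(e^{-\theta F/K_0}-e^{-\theta F(\G-\mathsf e)/K_0}\big).
\]
Count each edge from its two endpoints and use Mecke's formula:
\[
u'(t)=-\frac\theta{K_0}\,\E\Big[e^{-\theta F/K_0}\Big(\varphi(M^+)-\frac12\sum_{i\text{ an edge}}\big(\varphi(M^+)-\varphi(M_i^+)\big)\Big)\Big].
\]
We have $M_i=M$ except for the two links of the optimal pair. So the inner bracket is $\frac12\mathcal B+O(\mathcal T)$, where $\mathcal B$ is the sum of the two smallest numbers $\varphi(M_i^+)$. We claim that
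\begin{equation}\label{claim}
e^W\,\E[\mathcal B\mid\G]\longrightarrow2c_*\qquad\text{in }L^1 .
\end{equation}
Granting this, $t_0u'(t)=-\theta c_*u(t)+o(1)$ uniformly on $[\delta t_0,t_0]$. Also $u(\delta t_0)\ge1-C\theta\delta$ by Lemma \ref{l:pieces}. Letting $\delta\to0$, we get $u(t_0)\to e^{-\theta c_*}$ for every $\theta$, which proves (ii).

It remains to prove \eqref{claim}. Define $\mathcal B'$ like $\mathcal B$, with each $M_i^+$ replaced by $M_i^+\wedge(\xi_1-H+D)^+$. If the optimal pair contains a half-edge, then $\mathcal B\le2\mathcal T$. Otherwise $\mathcal B\le CW$, and $\mathcal B\ne\mathcal B'$ implies that some edge $i$ of this pair has $M_i>(\xi_1-H+D)^+$. In $\G^o-i$, the vertex $o$ is then used and has field below $H-D$, and adding $i$ improves the optimum. By Mecke's formula for $o$ and for $i$, this has probability at most
\[
\frac{CW}{t^2}\,\E\,\#\big\{(v,v'):v\text{ is used},\ f(v,v')-f(v)>-H+D-m\big\}.
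\]
For such a pair, a stub at $v'$ of gain above $H-D+m$ would be used in the presence of a defect at $v$. These gains have $\nu$-measure at least $c\eps e^{D-W}$. So the last expectation is at most
\[
C\eps^{-1}e^{W-D}\,\E\,\#\big\{(v,\sigma):v\text{ is used in }\G-\sigma,\ \text{the stub }\sigma\text{ is used in }\G\text{ with a defect at }v\big\}.
\]
The stubs $\sigma$ used in $\G$ give at most $UW^3\bar F$ pairs. For the other stubs, $v$ is used in $G$ itself and determines $\sigma$ by Lemma \ref{l:alt}, so they give at most $W^3\bar F$ pairs. As $\E\bar F^2\le CK^2$, we find
\[
\E|\mathcal B-\mathcal B'|\le2\,\E\mathcal T+W^6e^{-D-W}=o(e^{-W}).
\]

The variable $\mathcal B'$ vanishes unless $\xi_1>H-D$, and changes by at most $2\mathcal E$ when each $\Xi_{ij}$ is replaced by $\xi_i+\xi_j$. By Lemma \ref{l:fact}, we may make this replacement. The two smallest $M_i$ then become $\xi_2+\xi_3$ and $\xi_1+\xi_3$. The first contributes only if $\xi_2>0$, and
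\[
\Pr(\xi_1>H-D,\ \xi_2>0)\le\E[\Theta(H-D)\Theta(0)]\le W^Ce^{-W-H}.
\]
Moreover $(\xi_1-b)^+\le\mathcal T$, and $\varphi(x)=x(1+o(1))$ for $x\le2D$. So, up to a factor $1+o(1)$ and an error of mean $o(e^{-W})$, we are left with
\[
\int_{H-D}^b\one_{\{\xi_1>x,\ \xi_3>-x\}}\,dx .
\]
Given $\G$, the mean of the integrand is $\Theta(x)\varpi(\Theta(-x))$, up to an error
\[
O\big(\Theta(x)^2+G(x+A+m)+\Theta(x)G(-x+A+m)\big).
\]
Here $G(x+A+m)=0$ unless $x<b-D$, and $G(x+A+m)\varpi(\Theta(-x))$ is all that this term contributes. By \eqref{apriori}, the integrated error is thus at most $W^7e^{-D-W}\Q^2$. On $\mathcal G$, Lemma \ref{l:det} identifies the limit of the main term. On $\mathcal G^c$, the main term is at most $CDe^{-W}\Q^2$, which is negligible by \eqref{UI}. This proves \eqref{claim}. \qed

\begin{thebibliography}{99}
\bibitem{AH} E. A\"id\'ekon and Y. Hu, Average-weight percolation on the complete graph, arXiv:2512.23266.
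\bibitem{ASS} M. Aizenman, R. Sims and S. Starr, Extended variational principle for the Sherrington--Kirkpatrick spin-glass model, \emph{Phys. Rev. B} 68 (2003), 214403.
\bibitem{Al98} D. Aldous, On the critical value for ``percolation'' of minimum-weight trees in the mean-field distance model, \emph{Combin. Probab. Comput.} 7 (1998), 1--10.
\bibitem{Al05} D. Aldous, Percolation-like scaling exponents for minimal paths and trees in the stochastic mean field model, \emph{Proc. R. Soc. A} 461 (2005), 825--838.
\bibitem{BKS} I. Ben-Eliezer, M. Krivelevich and B. Sudakov, The size Ramsey number of a directed path, \emph{J. Combin. Theory Ser. B} 102 (2012), 743--755. See also M. Krivelevich, Percolation on finite graphs, arXiv:2609.28552, Remark 4.2.4.
\bibitem{BBS} J. Berestycki, N. Berestycki and J. Schweinsberg, Survival of near-critical branching Brownian motion, \emph{J. Stat. Phys.} 143 (2011), 833--854.
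\bibitem{BD} \'E. Brunet and B. Derrida, Shift in the velocity of a front due to a cutoff, \emph{Phys. Rev. E} 56 (1997), 2597--2604.
\bibitem{Ding} J. Ding, Scaling window for mean-field percolation of averages, \emph{Ann. Probab.} 41 (2013), 4407--4427.
\bibitem{DG} J. Ding and S. Goswami, Percolation of averages in the stochastic mean field model: the near-supercritical regime, \emph{Electron. J. Probab.} 20 (2015), no. 124.
\bibitem{DSW} J. Ding, N. Sun and D. B. Wilson, Supercritical minimum mean-weight cycles, arXiv:1504.00918.
\bibitem{DWXY} J. Ding, Y. Wu, J. Xu and D. Yang, The planted matching problem: sharp threshold and infinite-order phase transition, arXiv:2103.09383.
\bibitem{Last} G. Last, Stochastic analysis for Poisson processes, in \emph{Stochastic Analysis for Poisson Point Processes}, Springer, 2016, 1--36.
\bibitem{Mo} A. Montanari, Estimating random variables from random sparse observations, \emph{Eur. Trans. Telecommun.} 19 (2008), 385--403.
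\bibitem{SSZ} G. Semerjian, G. Sicuro and L. Zdeborov\'a, Recovery thresholds in the sparse planted matching problem, arXiv:2005.11274.
\bibitem{Wa} J. W\"astlund, Replica symmetry of the minimum matching, \emph{Ann. of Math.} 175 (2012), 1061--1091.
\end{thebibliography}

\end{document}
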